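\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{known}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title[Alexander modules and relative homology]
{The mixed Hodge structure on Alexander modules\\ via relative homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elduque, Geske, Herrad\'on Cueto, Maxim and Wang proved that the torsion of the Alexander modules of a smooth variety with a map to $\C^*$ carries a canonical mixed Hodge structure. We give a short proof. An explicit map embeds the torsion in the homology of a pair of algebraic varieties, and the image is a substructure of Deligne's mixed Hodge structure. We check that this recovers the original structure. We also give a smooth example whose monodromy is not semisimple.
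\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a smooth complex algebraic variety and $f\colon U\to\C^*$ a morphism. Put
\[
U^f=\{(x,z)\in U\times\C : f(x)=e^z\},\qquad t(x,z)=(x,z+2\pi i).
\]
Homology has rational coefficients, so $H_k(U^f)$ is a module over $R=\Q[t^{\pm1}]$. Let $A_k$ be its torsion submodule. We write MHS for rational mixed Hodge structure. As in \cite{EGHMW}, Tate twists only shift the filtrations. The main theorem of that memoir is the following.

\begin{known}[{\cite[Theorem 1.2]{EGHMW}}]
Suppose that $U$ is connected and that $f$ is surjective on fundamental groups. Then $A_k$ carries a canonical MHS for every $k\ge0$. If $N\geq1$ and $t^N$ is unipotent on $A_k$, then $\log t^N\colon A_k\to A_k(-1)$ is a morphism of MHS.
\end{known}

Here ``canonical'' means independent of auxiliary choices and functorial for morphisms over $\C^*$.

\subsection*{Earlier proofs}
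Special cases are due to Hain, Libgober, Kulikov--Kulikov, Dimca--Libgober and Liu; see the introduction of \cite{EGHMW}. We know of two general methods.

The first is that of \cite{EGHMW}. It deforms the logarithmic de Rham complex into a new, ``thickened'' mixed Hodge complex. Separate arguments then give independence of the compactification, independence of $N$, functoriality, rationality, and compatibility with $A_k\to H_k(U)$. Elduque and Herrad\'on Cueto extended this method to the quotients $H_k(U^f)/(t^N-1)^m$ and to other abelian covers \cite{EH2}, and proved that the two constructions are compatible \cite{EH3}.

The second is due to Elduque, Herrad\'on Cueto, Maxim and Wang \cite{EHMW}. It is shorter, and it allows singular varieties and tori of any dimension. It rests on Saito's mixed Hodge modules, the Gabber--Loeser Mellin transformation, and the Hain--Zucker theory of unipotent variations. Its relation to the first construction is left open in \cite{EHMW}.

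\subsection*{The construction}
Let $G=\C^*\times\C$, with coordinates $(w,s)$. For $x\in U$ let
\[
S_x=\{(1,0),\ (f(x),1)\}\subset G .
\]
The coordinate $s$ keeps these two points distinct when $f(x)=1$. A point $(x,z)\in U^f$ determines a path joining them:
\[
\gamma_z(s)=(e^{sz},s),\qquad s\in I=[0,1].
\]
For $N\ge1$ and $m\ge0$, let $U_N=\{(x,y)\in U\times\C^*: y^N=f(x)\}$, and consider the pair of varieties
\[
P_{N,m}=(U_N\times G^m,\ Y),\qquad
Y=\{(x,y,g_1,\dots,g_m): g_j\in S_x\text{ for some }j\}.
\]
Products of pairs are defined by $(X,Y)\times(X',Y')=(X\times X',\,X\times Y'\cup Y\times X')$. The continuous map of pairs
\[
\Phi\colon U^f\times(I,\partial I)^m\to P_{N,m},\qquad
(x,z,s_1,\dots,s_m)\mapsto\bigl(x,e^{z/N},\gamma_z(s_1),\dots,\gamma_z(s_m)\bigr)
\]
gives a linear map
\[
\phi_{N,m}\colon H_k(U^f)\to H_{k+m}(P_{N,m}),\qquad a\mapsto\Phi_*(a\times[I^m]).
\]
Its target carries Deligne's MHS. Fix $k$, and call $(N,m)$ \emph{admissible} if $(t^N-1)^{m+1}A_k=0$.

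\begin{thm}\label{main}
Let $U$ be any smooth variety and $f\colon U\to\C^*$ any morphism. There is a unique MHS on $A_k$ for which all the maps $\phi_{N,m}|_{A_k}$ are morphisms. Moreover:
\begin{enumerate}
\item[(a)] Admissible pairs exist. For each of them, $\phi_{N,m}$ identifies $A_k$ with a sub-MHS of $H_{k+m}(P_{N,m})$.
\item[(b)] If $t^N$ is unipotent on $A_k$, then $\log t^N\colon A_k\to A_k(-1)$ is a morphism.
\item[(c)] The MHS is functorial for morphisms over $\C^*$, and the map $A_k\to H_k(U)$ induced by the covering is a morphism.
\end{enumerate}
\end{thm}

This contains Theorems 1.2 and 1.3 of \cite{EGHMW}.

\subsection*{What is new}
The characterization in Theorem~\ref{main} and its proof are new. The whole proof is Section~\ref{proof}. Its only Hodge-theoretic input is Deligne's MHS on the homology of pairs. We construct no mixed Hodge complex, choose no compactification, and use no variations of MHS or Hodge modules. The proof uses no result of \cite{EGHMW} or its sequels.

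The remaining sections are not needed for Theorem~\ref{main}. Section~\ref{conseq} draws two quick consequences. Section~\ref{comparison} shows that our MHS is that of \cite{EGHMW}, up to a deck transformation which reflects the normalization of a residue. Section~\ref{example} gives a smooth threefold for which the operator in (b) is nonzero. This answers a question in \cite[\S10.2]{EGHMW}; the example in \cite{EHMW} is singular.

\subsection*{Borrowed ideas}
The truncated group ring of $\pi_1(\C^*)$ is a symmetric power of the Kummer extension $H_1(\C^*,\{1,\lambda\})$. This fact is classical in the theory of polylogarithms \cite{BD}; see \cite[\S2]{DF} for its realization by pairs of varieties. Lemma~\ref{quasi} shortens an argument of \cite[\S2.5]{EGHMW}, which follows Dimca and N\'emethi. Lemma~\ref{kernel} is a homological form of an observation in \cite[\S3.1]{EGHMW}, and the embedding of $A_k$ in a truncation also appears in \cite{EH3}. We prove everything we use from these sources.

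\section{Proof of Theorem \ref{main}}\label{proof}

Besides standard algebraic topology, we use three classical results.

\begin{enumerate}
\item[(D)] The homology of a pair consisting of a variety and a closed subvariety carries a MHS. It is functorial and compatible with the K\"unneth isomorphism \cite[\S\S8.2--8.3]{De3}. One has $H_1(\C^*,1)=\Q(1)$ and $H_1(\C,\{0,1\})=\Q(0)$. Morphisms of MHS are strict, their kernels and images are sub-MHS, and a bijective morphism is an isomorphism \cite[2.3.5]{De2}.
\item[(V)] There is a finite set $B\subset\C^*$ such that $f$ is a locally trivial fibration over $\C^*\setminus B$ \cite[Corollaire 5.1]{Ve}.
\item[(M)] The local monodromy theorem: for small $|\lambda|$, the eigenvalues of the monodromy of $H_k(f^{-1}(\lambda))$ around $0$ are roots of unity \cite[III.2]{De1}, \cite[\S14]{Ka}.
\end{enumerate}

\subsection{Admissible pairs exist}

\begin{lem}\label{quasi}
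For small $|\lambda|$, any lift of $f^{-1}(\lambda)$ to $U^f$ with $z$ constant maps $H_k(f^{-1}(\lambda))$ onto $A_k$. The space $A_k$ is finite dimensional, and admissible pairs exist.
\end{lem}

\begin{proof}
Let $V\subset\C^*$ be the complement of the half-lines $[1,\infty)\cdot b$, $b\in B$. Let $V'\subset\C^*$ be the complement of a ray from $0$ that misses $B$. Their preimages $X,X'$ in $U^f$ form an open cover.

Since $V'$ is simply connected, $(X',X\cap X')$ is a disjoint union of copies of one pair, permuted simply transitively by the powers of $t$. By excision, $H_k(U^f,X)=H_k(X',X\cap X')$ is a free $R$-module. So the image of $H_k(X)\to H_k(U^f)$ contains $A_k$.

By (V), $X$ is a fibre bundle over $\exp^{-1}(V)$, which deformation retracts onto a left half-plane. Hence $H_k(X)=H_k(f^{-1}(\lambda))$, with $t$ acting as the inverse of the monodromy around $0$. This module is finite dimensional, so its image is exactly $A_k$. Now apply (M).
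\end{proof}

\subsection{The torsion is a kernel}
Fix $N$, and put
\[
\tau=t^N,\qquad \Lambda=\Q[\tau^{\pm1}],\qquad
\Lambda_m=\Lambda/(\tau-1)^{m+1}=\Q[u]/(u^{m+1}),\qquad u=\log\tau .
\]
The map $(x,z)\mapsto(x,e^{z/N})$ is a covering $U^f\to U_N$ with group generated by $\tau$. The singular chain complex $C$ of $U^f$ is free over $\Lambda$. Let $M_m=H_k(C\otimes_\Lambda\Lambda_m)$. Reduction and multiplication by $u$ give maps
\[
p\colon M_{m+1}\to M_m,\qquad q\colon M_m\to M_{m+1},\qquad\text{with } pq=u .
\]

\begin{lem}\label{kernel}
If $(N,m)$ is admissible, then $0\to A_k\to M_m\xrightarrow{q^{m+1}}M_{2m+1}$ is exact.
\end{lem}

\begin{proof}
Let $h=(\tau-1)^{m+1}$, so that $hA_k=0$. Up to a unit of $\Lambda_{2m+1}$, the map $q^{m+1}$ is induced by $h\colon C/hC\to C/h^2C$.

Let $c$ be a cycle with $[c]\in A_k$. Then $hc$ is a boundary, so the image of $[c]$ in $M_m$ is killed by $q^{m+1}$. Suppose that this image is zero, say $c=\partial c'+hc''$. Since $C$ is torsion free, $c''$ is a cycle. As $h^2[c'']=0$, we have $[c'']\in A_k$, and so $[c]=h[c'']=0$.

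Finally, let a chain $c$ represent an element of $\ker q^{m+1}$, say $hc=\partial c'+h^2c''$. Then $c-hc''$ represents the same element, and it is a cycle whose class is killed by $h$.
\end{proof}

\subsection{The groups $M_m$ come from geometry}
Write $P_m=P_{N,m}$.

\begin{prop}\label{geom}
For every $m\geq0$, the map $\phi_{N,m}$ factors as
\[
H_k(U^f)\to M_m\hookrightarrow H_{k+m}(P_m),
\]
where the first map is reduction and the second identifies $M_m$ with a sub-MHS. The maps $p\colon M_{m+1}\to M_m$ and $q\colon M_m\to M_{m+1}(-1)$ are morphisms.
\end{prop}

\begin{proof}
\emph{Step 1: the homology of $P_m$.}
On an open set where $f$ has a continuous logarithm $z$, the homeomorphisms $(w,s)\mapsto(e^{sz}w,s)$ of $G$ carry $\{(1,0),(1,1)\}$ to $S_x$. So $P_m$ is a fibre bundle of pairs over $U_N$, with fibres $(G,S_x)^m$.

The pair $(G,S_x)$ has homology only in degree one. The groups $H_1(G,S_x)$ form a local system $K$ of rank two on $U_N$. A basis of the stalk is $\gamma_z,\sigma$, where $\sigma$ is the class of a loop of winding number $N$ in $\C^*\times\{0\}$. Comparing winding numbers gives
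\begin{equation}\label{shift}
\gamma_{z+2\pi iN}=\gamma_z+\sigma .
\end{equation}
By the K\"unneth formula, the fibres of $P_m$ have homology only in degree $m$. The Serre spectral sequence therefore has one row, and
\begin{equation}\label{serre}
H_{k+m}(P_m)=H_k(U_N;K^{\otimes m}).
\end{equation}
There is such an identification for every bundle of pairs over $U_N$ whose fibres have homology in a single degree. On cellular chains it sends a cell with coefficient $v$ to the cross product of that cell with $v$. It is natural for maps over $U_N$, and compatible with taking the product with a fixed pair of this kind.

Apply this naturality to $\Phi$. We have $H_k(U^f)=H_k(U_N;L)$, where the stalk of $L$ at $(x,y)$ has a $\Q$-basis of symbols $[z]$ with $e^{z/N}=y$. This stalk is free of rank one over $\Lambda$, with $\tau[z]=[z+2\pi iN]$. We find that $\phi_{N,m}$ is induced by the map of local systems
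\[
\psi\colon L\to K^{\otimes m},\qquad [z]\mapsto\gamma_z^{\otimes m}.
\]

\emph{Step 2: $M_m$ is the symmetric part.}
Let $\tau$ act on $K$ by $\gamma_z\mapsto\gamma_z+\sigma$ and $\sigma\mapsto\sigma$, and diagonally on $K^{\otimes m}$. By \eqref{shift}, $\psi$ is $\Lambda$-linear. The operator $u=\log\tau$ acts on tensors as the derivation with $\gamma_z\mapsto\sigma\mapsto0$. Thus $u^{m+1}=0$ on $K^{\otimes m}$, and $u^j\gamma_z^{\otimes m}$ is $j!$ times the sum of all words with $j$ letters $\sigma$ and $m-j$ letters $\gamma_z$. For $0\le j\le m$, these sums form a basis of the symmetric tensors $\Sym^mK\subset K^{\otimes m}$. Hence $\psi$ induces an isomorphism
\[
L\otimes_\Lambda\Lambda_m\cong\Sym^mK .
\]
So $M_m=H_k(U_N;\Sym^mK)$ is the direct summand of \eqref{serre} cut out by the projector $\Pi_m$ that averages over all permutations of the tensor factors. Up to its sign, each permutation is induced by the algebraic automorphism of $P_m$ that permutes the factors of $G^m$. By (D), $\Pi_m$ is a morphism of MHS, and its image $M_m$ is a sub-MHS.

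\emph{Step 3: $p$ and $q$.}
In the last factor $G$, the maps $w\mapsto(w,0)$ and $(w,s)\mapsto s$ define algebraic maps of pairs
\[
P_m\times(\C^*,1)\longrightarrow P_{m+1}\longrightarrow P_m\times(\C,\{0,1\}).
\]
By (D), they give morphisms of MHS
\[
H_{k+m}(P_m)(1)\xrightarrow{\ q'\ }H_{k+m+1}(P_{m+1})\xrightarrow{\ p'\ }H_{k+m}(P_m),
\]
where we use the generators $\sigma$ and $[I]$. On coefficients, $q'$ is $v\mapsto v\otimes\sigma$, and $p'$ applies $\gamma_z\mapsto1$, $\sigma\mapsto0$ to the last tensor factor. Therefore
\[
p'(\gamma_z^{\otimes(m+1)})=\gamma_z^{\otimes m},\qquad
(m+1)\,\Pi_{m+1}\,q'(\gamma_z^{\otimes m})=u\,\gamma_z^{\otimes(m+1)} .
\]
The symbols $[z]$ span $L$. So $p$ and $q$ are the restrictions of the morphisms $p'$ and $(m+1)\Pi_{m+1}q'$.
\end{proof}

\subsection{End of the proof}
Let $(N,m)$ be admissible; such pairs exist by Lemma~\ref{quasi}. By Lemma~\ref{kernel} and Proposition~\ref{geom}, $\phi_{N,m}$ identifies $A_k$ with the kernel of the morphism
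\[
q^{m+1}\colon M_m\to M_{2m+1}(-m-1).
\]
This kernel is a sub-MHS of $H_{k+m}(P_{N,m})$. So there is exactly one MHS on $A_k$ that makes $\phi_{N,m}$ a morphism. For this MHS, $\log t^N\colon A_k\to A_k(-1)$ is a morphism, because it is the restriction of $pq$.

Order all pairs by $(N,m)\le(N',m')$ if $N\mid N'$ and $m\le m'$. In that case, $\phi_{N,m}$ is $\phi_{N',m'}$ followed by a morphism of MHS: apply $p^{m'-m}$, and then the map induced by $P_{N',m}\to P_{N,m}$, $y\mapsto y^{N'/N}$. So the MHS defined by an admissible pair makes $\phi_{N,m}$ a morphism for every smaller pair $(N,m)$. In particular, it equals the MHS defined by any smaller admissible pair. Any two pairs have an admissible upper bound. Hence all admissible pairs define the same MHS, and it makes every $\phi_{N,m}$ a morphism. This proves existence, uniqueness and (a). It also proves (b), since $(N,m)$ is admissible for large $m$ whenever $t^N$ is unipotent.

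A morphism $U\to U'$ over $\C^*$ induces algebraic maps $P_{N,m}\to P'_{N,m}$ compatible with $\Phi$. Taking $(N,m)$ admissible for both varieties gives functoriality. Finally, the map $A_k\to H_k(U)$ is $\phi_{1,0}$. This proves (c). \qed

\medskip
Smoothness of $U$ was needed only to quote (M). The monodromy theorem holds for all varieties (see \cite[\S1]{Il}), so Theorem~\ref{main} holds for singular $U$ as well.

\section{Two consequences}\label{conseq}

Part (a) below describes the MHS completely when $1$ is a typical value of $f$. The structure of \cite{EHMW} has an analogous property. For the structure of \cite{EGHMW}, part (b) was proved in \cite{EH1}.

\begin{cor}
\textup{(a)} If $1\notin B$, then $x\mapsto(x,0)$ induces a surjective morphism of MHS $H_k(f^{-1}(1))\to A_k$.

\textup{(b)} The semisimple part of $t$ is an automorphism of the MHS $A_k$.
\end{cor}

\begin{proof}
Let $(N,m)$ be admissible.

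(a) The map $z\colon U^f\to\C$ is a fibration over the connected set $\C\setminus\exp^{-1}(B)$. So the homology groups of all its fibres over this set have the same image in $H_k(U^f)$. That image is $A_k$ by Lemma~\ref{quasi}. On the fibre $z=0$, the map $\Phi$ is the restriction of the algebraic map
\[
f^{-1}(1)\times(\C,\{0,1\})^m\to P_{N,m},\qquad
(x,s_1,\dots,s_m)\mapsto\bigl(x,1,(1,s_1),\dots,(1,s_m)\bigr).
\]
Hence the composite $H_k(f^{-1}(1))\to A_k\subset H_{k+m}(P_{N,m})$ is a morphism.

(b) Let $\mu$ be the algebraic automorphism $y\mapsto e^{2\pi i/N}y$ of $P_{N,m}$. Let $\Delta$ be the homeomorphism given by $(w,s)\mapsto(e^{2\pi is}w,s)$ in each factor $G$. They commute, and $\Phi\circ t=\mu\circ\Delta\circ\Phi$. The map $\mu_*$ has finite order. The map $\Delta_*$ is unipotent on $K$, and hence on \eqref{serre}. So the semisimple part of $t$ is the restriction of the morphism $\mu_*$.
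\end{proof}

\section{Comparison with the original construction}\label{comparison}

In \cite[\S2.4]{EGHMW}, one passes from cohomology to homology by a pairing that takes residues of rational functions times $dt$. Using the invariant form $dt/t$ instead composes this pairing with $t^{-1}$. It therefore transports the MHS on $A_k$ by a deck transformation.

\begin{thm}\label{same}
With the residue normalized by $dt/t$, the MHS of \cite{EGHMW} equals that of Theorem~\ref{main}. With the normalization $dt$, the map $t$ is an isomorphism from the former to the latter.
\end{thm}

We first recall the definition from \cite[\S\S2.4, 3.2, 5.3, 5.4]{EGHMW}. Choose $(N,m)$ admissible in all degrees. Put $\zeta=z/(2\pi iN)$, a function on $U^f$, and $\eta=d\zeta=dy/(2\pi iy)$, a form on $U_N$. Let $\Omega$ be the logarithmic de Rham complex of a good compactification $\overline U_N$, with its usual filtrations. As usual, $W_l$ on a complex induces $W_{l+n}$ on its $n$-th hypercohomology.

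Let $E^n=H^n(\Hom_\Lambda(C,\Lambda_m))$. Its complexification is computed by the complex
\[
\mathcal E=(\Omega\otimes\Lambda_m,\ d+u\,\eta\wedge),\qquad
F^r\mathcal E=\bigoplus_j F^{r+j}\Omega\cdot u^j,\qquad
W_l\mathcal E=\bigoplus_j W_{l+2j}\Omega\cdot u^j,
\]
and these filtrations make $E^n$ a MHS. The identification uses the flat sections $e^{-u\zeta}$. In terms of smooth forms, it sends $\omega=\sum_j\omega_ju^j$ to the cochain $c\mapsto\int_c e^{u\zeta}\omega$.

The torsion submodule $T$ of $H^{k+1}(\Hom_\Lambda(C,\Lambda))$ injects into $E^{k+1}$. Its MHS is defined by making it a sub-MHS of $E^{k+1}(1)$. Let
\[
\delta\colon\Hom_\Lambda\bigl(H_k(U^f),\Q(\tau)/\Lambda\bigr)\twoheadrightarrow T
\]
be the connecting map. Then $A_k$ receives the dual MHS through the perfect pairing
\[
\langle\delta\xi,a\rangle=\Res\bigl(\xi(a)\,d\tau/\tau\bigr),
\]
where $\Res$ is the sum of the residues in $\C^*$. Computing this pairing over $R$ with $dt/t$ gives the same result. Indeed, \cite[\S2.6]{EGHMW} passes from $R$ to $\Lambda$ by $\frac1N$ times the trace, traces preserve sums of residues, and $dt/t=\frac1N\,d\tau/\tau$. Overall signs are irrelevant below.

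\begin{proof}[Proof of Theorem~\ref{same}]
It suffices to prove the first assertion.

\emph{Step 1: $T$ is a quotient of $E^k(-m)$.}
Define $\beta\colon E^k\to T$ by $\beta\xi=\delta(u^{-m-1}\xi)$, taking polar parts at $\tau=1$. Since $d\tau/\tau=du$,
\begin{equation}\label{coef}
\langle\beta\xi,a\rangle=\text{the coefficient of $u^m$ in }\xi(a).
\end{equation}
Taking the coefficient of $u^m$ identifies $E^k$ with the dual of $M_m$. So $\beta$ is the transpose of $A_k\to M_m$, and it is surjective by Lemma~\ref{kernel}.

The composite $E^k\to T\subset E^{k+1}$ is the connecting map of
\[
0\to\Lambda_m\xrightarrow{u^{m+1}}\Lambda_{2m+1}\to\Lambda_m\to0,
\]
since both maps lift a cocycle, take its coboundary, and divide by $u^{m+1}$. On $\mathcal E$ it is given by $\sum_j\omega_ju^j\mapsto\eta\wedge\omega_m$. This map has degree one, and it sends $F^r$ to $F^{r+m+1}$ and $W_l$ to $W_{l+2m+1}$. Hence $\beta\colon E^k(-m)\to T$ is a surjective morphism. By strictness, the filtrations of $T$ are the images of those of $E^k(-m)$.

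It now suffices to find a linear map $\kappa\colon E^k(-m)_\C\to H^{k+m}(P_m;\C)$ that preserves $F$ and $W$ and satisfies
\begin{equation}\label{goal}
\langle\kappa\xi,\phi_{N,m}(a)\rangle=\langle\beta\xi,a\rangle\qquad(a\in A_k).
\end{equation}
For then the rational isomorphism from $T$ to the dual of our MHS on $A_k$ preserves both filtrations, and so it is an isomorphism of MHS.

\emph{Step 2: the map $\kappa$.}
For $J\subset\{1,\dots,m\}$, a \emph{face of type $J$} is obtained from $U_N\times G^m$ by setting each $g_j$ with $j\in J$ equal to one of the two points of $S_x$. The faces are smooth. Those with $|J|=1$ cover $Y$, and their nonempty intersections are the smaller faces. Choose good compactifications of the faces to which the inclusions and the projections to $U_N\subset\overline U_N$ extend.

Deligne's MHS on $H^*(P_m)$ is computed by the total complex $\mathcal C$ of the logarithmic de Rham complexes of the faces; see \cite[\S\S8.1, 8.3]{De3} or \cite[Chapter 5]{PS}. To fix signs, introduce symbols $\varepsilon_j$ of degree one that anticommute with each other and with $1$-forms. Attach the factor $\prod_{j\in J}\varepsilon_j$ to a form on a face of type $J$. The differential is
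\[
D=d+\sum_j\varepsilon_j(\rho_{j,0}-\rho_{j,1}),
\]
where $\rho_{j,0}$ and $\rho_{j,1}$ are the restrictions to $g_j=(1,0)$ and to $g_j=(f(x),1)$. On a face of type $J$, the filtration $F^r\mathcal C$ is $F^r$ and the filtration $W_l\mathcal C$ is $W_{l+|J|}$.

The form $\alpha_j=dw_j/(2\pi iNw_j)$ is a multiple of the logarithmic derivative of a unit, so it lies in $F^1\cap W_1$. Also $\rho_{j,0}\alpha_j=0$ and $\rho_{j,1}\alpha_j=\eta$. Let $\theta_J$ be the product $\alpha_1\cdots\alpha_m$ with $\alpha_j$ replaced by $\varepsilon_j$ for $j\in J$, placed on the face where $g_j=(f(x),1)$ for all $j\in J$. Then
\[
D\theta_J=\eta\wedge\sum_{j\notin J}\theta_{J\cup\{j\}} .
\]
It follows that
\[
\kappa(\omega\,u^j)=\frac{j!}{m!}\sum_{|J|=j}\omega\wedge\theta_J
\]
satisfies $D\kappa=\kappa\circ(d+u\,\eta\wedge)$. This map has degree $m$, and it sends $F^r$ to $F^{r+m}$ and $W_l$ to $W_{l+m}$. So the induced map $E^k(-m)_\C\to H^{k+m}(P_m;\C)$ preserves both filtrations.

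\emph{Step 3: proof of \eqref{goal}.}
The same formula defines $\kappa$ on smooth forms, which compute the same cohomology groups. To evaluate a $D$-cocycle on $\phi_{N,m}(a)$, pull it back by $\Phi$, replace each $\varepsilon_j$ by $ds_j$, and integrate over $a\times I^m$. This is the usual sum of integrals over faces. The signs are correct because $\varepsilon_j(\rho_{j,0}-\rho_{j,1})$ cancels the integral of $ds_j\wedge\partial/\partial s_j$.

We have $\Phi^*\alpha_j=\zeta\,ds_j+s_j\,d\zeta$. So the part of $\Phi^*\theta_J$ that contains every $ds_j$ is $\zeta^{m-|J|}ds_1\cdots ds_m$. If $\xi$ is represented by $\omega=\sum_j\omega_ju^j$, then
\[
\langle\kappa\xi,\phi_{N,m}(a)\rangle=\int_a\ \sum_{j=0}^m\frac{\zeta^{m-j}}{(m-j)!}\,\omega_j .
\]
This is the coefficient of $u^m$ in $\int_a e^{u\zeta}\omega=\xi(a)$. Together with \eqref{coef}, this proves \eqref{goal}.
\end{proof}

\section{A smooth example that is not semisimple}\label{example}

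If $t$ is semisimple on $A_k$, then one can take $m=0$ in Theorem~\ref{main}(a), and the operator in (b) vanishes. We show that this is not always so.

Take $\C^*\times\C^*\times\mathbb P^1$ with coordinates $(\lambda,w,v)$. Blow up the disjoint curves $\{w=1,\ v=0\}$ and $\{w=\lambda,\ v=\infty\}$. Remove the strict transforms of $\{v=0\}$ and $\{v=\infty\}$. The result $U$ is a smooth connected quasi-projective threefold. The map $f=\lambda$ has the section $w=v=1$, so it is surjective on fundamental groups. Its fibres are complements of anticanonical cycles in rational surfaces, and the example is suggested by the period map for such surfaces \cite{GHK}.

\begin{prop}
For this $(U,f)$, the action of $t$ on $A_2$ is not semisimple.
\end{prop}

\begin{proof}
Cover $U^f$ by $X_0=\{v\ne\infty\}$ and $X_\infty=\{v\ne0\}$. Their intersection is $\C\times(\C^*)^2$, with coordinates $(z,w,v)$. Its second homology is spanned by the torus $\Theta=\{z=0,\ |w|=|v|=1\}$, whose class is fixed by $t$.

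The set $X_0$ has coordinates $(z,b,v)$, where $w=1+bv\neq0$. The closed form
\[
\frac{dw}{w}\wedge\frac{dv}{v}=\frac{db\wedge dv}{1+bv}
\]
is holomorphic on $X_0$ and has nonzero integral over $\Theta$. So $[\Theta]\ne0$ in $H_2(X_0)$. The involution $(z,w,v)\mapsto(-z,e^{-z}w,1/v)$ exchanges $X_0$ and $X_\infty$, so $[\Theta]\ne0$ in $H_2(X_\infty)$ too. By Mayer--Vietoris, the kernel of $H_2(X_0)\oplus H_2(X_\infty)\to H_2(U^f)$ is spanned by $([\Theta],-[\Theta])$. It does not contain $([\Theta],0)$. Hence $[\Theta]\ne0$ in $H_2(U^f)$.

Choose a continuous function $\chi\colon[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $c\in\C$, let $\Sigma_c$ be the closure in $U^f$ of
\[
\{(c,\ e^{c\chi(|v|)},\ v): v\in\C^*\}.
\]
The closure adds the point $z=c$, $b=v=0$ of $X_0$ and the analogous point of $X_\infty$. So $\Sigma_c$ is a sphere, oriented by $v$. It varies continuously with $c$, so its class $a\in H_2(U^f)$ does not depend on $c$.

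The spheres $\Sigma_{2\pi i}$ and $t\Sigma_0$ coincide outside the annulus $1<|v|<2$. As $|v|$ runs from $1$ to $2$, the coordinate $w$ goes once around the unit circle on the first sphere, and stays equal to $1$ on the second. Their difference is therefore homologous to $\pm\Theta$. Thus $(t-1)a=\pm[\Theta]\ne0$ and $(t-1)^2a=0$.
\end{proof}

\end{document}
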